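\documentclass[pra,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ltr}{\lambda_{\mathrm{tr}}}
\newcommand{\lun}{\lambda_{\mathrm{un}}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Quantum money with optimal error tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the error tolerance of classically verified quantum money based on hidden matching. Amiri and Arrazola reached a tolerance of $23\%$, showed that $25\%$ is the limit for schemes of this type, and conjectured that the limit is approached as the dimension and the number of measurement settings grow. We prove their conjecture and give the exact tolerance in every dimension. We then show that four settings are enough to approach $25\%$, while three cannot reach $22.8\%$. With seven settings, $25\%$ is approached even if the forger builds the measurement devices. By hiding trap states in the coin, we obtain a family of schemes that tolerates every mixture of loss, white noise and dephasing outside a region in which no quantum money is possible. For dephasing, this raises the tolerable error rate to $50\%$. The limits of $25\%$ and $50\%$ are approached with a static bank database, a number of verifications linear in the size of the coin, and security against exponentially many adaptive verification attempts.
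\end{abstract}
\maketitle

\section{Introduction}

A protocol in quantum cryptography is useful only if it can tell an imperfect honest participant from a dishonest one. For quantum money, proposed by Wiesner \cite{W83}, this means that the bank must accept a coin degraded by storage and transport, while rejecting at least one of any two copies made by a forger with perfect equipment. The amount of noise for which this is possible is therefore a basic figure of merit.

Gavinsky \cite{Gav12} showed that coins can be verified by classical communication with the bank, using the hidden matching problem \cite{BJK04}. Noise-tolerant schemes with classical verification were given by Pastawski et al. \cite{PYJ12}, who allow an error rate of $14.6\%$, and by Georgiou and Kerenidis \cite{GK15}, who allow $12.5\%$. Amiri and Arrazola \cite{AA17} raised this to $23.03\%$, using states of dimension $n=14$ and $n-1$ matchings. Their proof rests on a bound $\frac12+\frac1n$ on a cloning fidelity, which they checked numerically for $n\le14$ and conjectured for all $n$. They also proved that $25\%$ cannot be exceeded when each state of the coin is tested through a single unbiased bit. Kumar \cite{Kum19} later obtained $21.4\%$ with a simpler measurement, again from a bound checked up to $n=14$. To our knowledge, $23.03\%$ is still the best proven value for schemes of this type. Classical verification has also been demonstrated in the laboratory \cite{Boz18,Guan18}, in the second case with the $n=4$ scheme of Ref.~\cite{AA17}.

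Other approaches use different resources. Molina, Vidick and Watrous \cite{MVW12} analysed Wiesner-type schemes by semidefinite programming, including high-dimensional versions that are very robust but require measurements interfering all $n$ modes. Noise-tolerant public-key money has been constructed relative to an oracle \cite{Yuen25}. Here we consider unconditionally secure secret-key money whose verification interferes only two modes at a time.

In this work we obtain four results. The tolerances are collected in Table~\ref{tab}.
\begin{enumerate}
\item We prove the conjecture of Ref.~\cite{AA17}, with equality. We also find the best tolerance possible with any given number $k$ of disjoint matchings: it is $16.46\%$ for $k=2$, $22.78\%$ for $k=3$, and $25\%$ for all $k\ge4$ (Theorem~\ref{thm:trusted}).
\item We remove the assumption that the verifiers perform the prescribed measurements. Seven matchings then suffice to approach $25\%$ (Theorem~\ref{thm:untrusted}).
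\item We add traps, whose tests have more than two outcomes, a direction raised in a footnote of Ref.~\cite{AA17}. This gives the exact region of loss, white noise and dephasing in which quantum money is possible when the dimension may be chosen freely (Theorem~\ref{thm:region}).
\item We combine linear re-usability with a static bank (Theorem~\ref{thm:security}). Ref.~\cite{AA17} achieves linear re-usability by having the bank count verification attempts, and refers to Ref.~\cite{Gav12} for a static variant. The bounds of Ref.~\cite{Gav12} allow only $O(q^{1/3})$ verifications of a coin of size $q$.
\end{enumerate}

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & Matchings & Dimension & Devices & Error tolerance\\ \hline
Ref.~\cite{AA17} & $13$ & $14$ & trusted & $23.03\%$\\
This work & $n-1$ & any even $n\ge4$ & trusted & $\frac14-\frac1{4(n-1)}$\\
 & $4$ & $26$ & trusted & $23.10\%$\\
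 & $4$ & $80$ & trusted & $24.11\%$\\
 & $4$ & $\to\infty$ & trusted & $\to25\%$\\
 & any $k$ & any even $n>k$ & untrusted & $\ge\frac14-\frac3{4k}$\\
 & $7$ & $\to\infty$ & untrusted & $\to25\%$\\
With traps, dephasing noise & $2$ & $4$ & untrusted & $\to50\%$
\end{tabular}
\end{ruledtabular}
\caption{Tolerable probability of a wrong parity, in the absence of loss.}\label{tab}
\end{table}

\subsection{Definitions and Previous Results}

As in Refs.~\cite{AC12,AA17}, we study mini-schemes, in which the bank issues one coin. A full scheme consists of independent coins with serial numbers. All quantum systems are finite-dimensional.

\begin{defn}\label{def}
A mini-scheme consists of an algorithm \emph{Bank}, which creates a coin and a secret record, and a classical protocol \emph{Ver}, at the end of which the bank accepts or rejects.
\begin{itemize}
\item It is $(T,\epsilon)$-correct for a given noise if each of the first $T$ honest verifications of the noisy coin fails with probability at most $\epsilon$.
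\item It is $(V,\epsilon)$-unforgeable if every adversary wins the following game with probability at most $\epsilon$. She receives a noiseless coin and runs up to $V$ sessions of \emph{Ver}, interleaved and answered as she likes. She then gives a quantum system to each of two verifiers, who each run a fresh session. She wins if both are accepted.
\end{itemize}
The verifiers' devices are \emph{trusted} if they perform the prescribed measurements. They are \emph{untrusted} if the adversary builds them, subject only to their being isolated during the two final sessions, apart from the messages of those sessions. The bank is \emph{static} if it retains nothing from one session to another.
\end{defn}
The trusted case is the model of Ref.~\cite{AA17}. The untrusted case is a monogamy-of-entanglement setting \cite{TFKW13}. The isolation cannot be dropped, since a re-usable coin can pass two sessions by design.

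Let $n$ be even and let $\mathcal R$ be a set of $k\ge2$ pairwise disjoint perfect matchings on $[n]$. Their union is a $k$-regular graph $G$. We write $i\sim j$ for adjacency, and $P$ for the adjacency matrix divided by $k$. Ref.~\cite{AA17} takes $G$ to be complete. By K\"onig's theorem, every $k$-regular bipartite graph arises from some $\mathcal R$. Such graphs exist with arbitrarily large girth (length of the shortest cycle): take bipartite double covers of the graphs of Erd\H{o}s and Sachs \cite{ES63}.

The hidden matching state of $x\in\{\pm1\}^n$ is
\begin{equation}
\ket{\phi_x}=\frac1{\sqrt n}\sum_{i=1}^n x_i\ket i .
\end{equation}
The measurement associated with $M\in\mathcal R$ has basis vectors $(\ket i+b\ket j)/\sqrt2$, where $f=\{i,j\}\in M$ and $b=\pm1$. Its outcome is $d=(f,b)$, and on $\ket{\phi_x}$ it always satisfies $b=x_ix_j$. We adjoin a vacuum state to $\mathbb C^n$, on which the outcome is $d=\emptyset$.

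We use two standard facts. The first is the Azuma--Hoeffding inequality \cite{McD89}. If $Y_1,\dots,Y_N$ lie in an interval of length $w$, and the mean of $Y_t$ given the past is at most a constant $\mu_t$, then
\begin{equation}\label{eq:azuma}
\Pr\Big[\sum_tY_t\ge\sum_t\mu_t+N\gamma\Big]\le\exp(-2N\gamma^2/w^2)\qquad(\gamma>0).
\end{equation}
The second is the Perron--Frobenius bound. If a symmetric matrix $H$ has non-negative entries, and $Hy\le\Lambda y$ entrywise for a strictly positive vector $y$, then no eigenvalue of $H$ exceeds $\Lambda$.

\section{Quantum money scheme}\label{sec:scheme}

The scheme depends on $\mathcal R$, a trap probability $\theta\in[0,1)$, a coin size $q$, a sample size $\ell$ and a threshold $\tau$. For $\theta=0$ and complete $G$, its states and measurements are those of Ref.~\cite{AA17}.

\medskip
\noindent\textbf{Bank Algorithm}
\begin{enumerate}
\item For each position $m\in[q]$, the bank independently draws a secret label $z_m$. With probability $1-\theta$ it is a uniform string $x\in\{\pm1\}^n$. With probability $\theta$ it is a uniform mode $a\in[n]$, called a trap, and we put $\ket{\phi_a}=\ket a$.
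\item The coin is $\bigotimes_m\ket{\phi_{z_m}}$, together with an initially empty list of marked positions.
\end{enumerate}

\noindent\textbf{Ver Algorithm}
\begin{enumerate}
\item The following is repeated $\ell$ times. The bank sends an independent uniform challenge $(m,M)\in[q]\times\mathcal R$. If $m$ is unmarked, the holder measures that state with $M$, marks $m$ and returns the outcome $d$. Otherwise he returns $\emptyset$.
\item The bank gives each answer the score $s(z_m,d)$, where, for $f=\{i,j\}$,
\begin{equation}
s(x,(f,b))=b\,x_ix_j,\qquad s(a,(f,b))=\mathbf 1[a\in f],\qquad s(z,\emptyset)=0 .
\end{equation}
\item The bank accepts if the total score is at least $\tau\ell$.
\end{enumerate}

The bank is static. With trusted devices, all $\ell$ challenges can be sent in one message. With untrusted devices, our proof requires them to be sent one at a time.

Noise acts independently on the states of an honest coin. We write $c\le1$ for a lower bound on the mean score of an unmarked position. Without traps or loss, $c=1-2e$, where $e$ is the probability of a wrong parity.

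\subsection{Security}

We first describe the scores by operators, following the Choi-matrix approach of Refs.~\cite{MVW12,AA17}. Let $\pi$ be the distribution of a label. The states $\ket{\phi_z}$ are real and their average is $I/n$. Hence
\begin{equation}\label{eq:J}
\sum_z\sqrt{\pi(z)}\,\ket z\ket{\phi_z}=(J\otimes I)\frac1{\sqrt n}\sum_j\ket j\ket j,\qquad
J\ket j:=\sum_z\sqrt{n\pi(z)}\,\langle j|\phi_z\rangle\ket z ,
\end{equation}
where $J$ is an isometry from a reference system $R=\mathbb C^n$ into the label register. For $f=\{i,j\}$, put $\sigma_f=\ketbra ij+\ketbra ji$ and $\Pi_f=\ketbra ii+\ketbra jj$. Averaging over $x$ and $a$ shows that $\hat s_d=\sum_zs(z,d)\ketbra zz$ satisfies
\begin{equation}\label{eq:compress}
J^\dagger\hat s_{(f,b)}J=(1-\theta)\,b\,\sigma_f+\theta\,\Pi_f .
\end{equation}

A device answers the matching $M$ with a POVM $\{Q^M_d\}$ on its system $B$. Each edge $f$ lies in just one matching $M$, so we can define $A_f=Q^M_{(f,+)}-Q^M_{(f,-)}$ and $Q_f=Q^M_{(f,+)}+Q^M_{(f,-)}$. The mean score of the device is the expectation on $R\otimes B$ of
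\begin{equation}\label{eq:S}
S=(1-\theta)W+\theta L,\qquad W=\frac1k\sum_f\sigma_f\otimes A_f,\qquad L=\frac1k\sum_f\Pi_f\otimes Q_f .
\end{equation}
The part of $kW$ belonging to one matching is a direct sum of contractions, so $\|W\|\le1$.

Two devices give operators $S_1,S_2$ on $R\otimes B_1\otimes B_2$. Let $\ltr$ be the largest eigenvalue of $S_1+S_2$ for trusted devices, and let $\lun$ be its supremum over all devices. Let $\kappa$ be the largest eigenvalue of $S$ over devices that return one fixed answer for each matching. Since both devices may use the same fixed answers, $\kappa\le\lun/2$.

\begin{theorem}\label{thm:security}
Let $\lambda$ be $\ltr$ or $\lun$, according to the model. Put $c_0=\max\{\lambda/2,\kappa\}$ and suppose $c>c_0$. Set $\delta=(c-c_0)/6$ and $\tau=c_0+4\delta$, and let $q\ge8\ell/\delta^2$ be a multiple of $\ell$.
\begin{enumerate}
\item[(a)] The scheme is $(T,\exp(-\delta^2\ell/2))$-correct for $T=\lfloor\delta q/\ell\rfloor$.
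\item[(b)] It is $(V,4\exp(-\delta^2\ell))$-unforgeable whenever $\ln(V+1)\le\delta^6\ell/(16k)$.
\item[(c)] If instead we put $c_0=\lambda/2$, then (a) still holds, and the scheme is $(V,\exp(-2\delta^2\ell))$-unforgeable for $V\le\delta^2q/\ell-2$.
\end{enumerate}
\end{theorem}

At fixed noise and fixed $\mathcal R$, a static bank thus needs coins of only $O(T\log(V/\epsilon))$ states. Part (c) applies to a bank that limits the number of sessions with a counter, as in Ref.~\cite{AA17}. In that case a trusted verifier may draw the challenges himself, which restores the single round of communication of that work.

Without traps or loss, we define the \emph{error tolerance} as the supremum of the error rates $e$ at which some threshold gives both correctness and unforgeability. By Theorem~\ref{thm:security}, it is at least
\begin{equation}\label{eq:tol}
\frac12-\frac\lambda4 ,
\end{equation}
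and no counter is needed if $\kappa\le\lambda/2$. Conversely, suppose a cloning channel gives both copies of a state the mean score $c'$. Applied at every position, it yields two coins that pass any threshold below $c'$ with high probability. The tolerance is then at most $(1-c')/2$.

\subsubsection{Correctness}

During the first $T$ verifications, at most $\delta q$ positions are marked. An unmarked position is independent of all earlier scores. Each challenge therefore has conditional mean score at least $(1-\delta)c\ge\tau+\delta$. Applying Eq.~\eqref{eq:azuma} to the negated scores, with $w=2$, proves Theorem~\ref{thm:security}(a). Parts (b) and (c), which cover coherent and adaptive attacks, are proved in Appendix~\ref{app}. Our task in the rest of this section is to evaluate $\lambda$.

\subsubsection{Unforgeability with trusted devices}

The forger can always achieve a total score of $1$ by sending the state to one verifier chosen at random. We will see that she can do substantially better only if a certain matrix has an eigenvector localised near one vertex of $G$. On a tree of degree four or more, the graph branches too quickly for this to help her.

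\begin{theorem}\label{thm:trusted}
Let $\theta=0$.
\begin{enumerate}
\item[(a)] Suppose $G$ is distance-regular, and let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of $P$. Then $\ltr$ is the unique solution $\lambda>1$ of
\begin{equation}\label{eq:secular}
\frac1n\sum_{j=1}^n\frac{\lambda}{\lambda-\alpha_j}=\frac{2(k+1)}{k+2},
\end{equation}
and some cloning channel gives both copies mean score $\ltr/2$.
\item[(b)] Define
\begin{equation}
\lambda_k=\max\Big\{1,\ \frac{2(k+1)}{k\sqrt{k+3}}\Big\}.
\end{equation}
For every $G$, some cloning channel gives both copies mean score at least $\lambda_k/2$. If $G$ has girth at least $2r_0$ for an integer $r_0\ge2$, then
\begin{equation}\label{eq:girth}
\ltr\le\lambda_k+(k+3)^{(2-r_0)/4}.
\end{equation}
\end{enumerate}
\end{theorem}

\textit{Proof.} For trusted devices $A_f=\sigma_f$. Put $H=k(W_1+W_2)$. Where either verifier holds the vacuum, $H\le k$. Elsewhere we use the basis $\ket{i,j,j'}$ of $R\otimes B_1\otimes B_2$. Write $i^M$ for the partner of $i$ in $M$. The term of $kW_1$ belonging to $M$ acts as
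\begin{equation}\label{eq:move}
\ket{i,j,j'}\mapsto\ket{i^M,j^M,j'}\quad\text{if }j\in\{i,i^M\},
\end{equation}
and gives zero otherwise. The same holds for $kW_2$ with $j$ and $j'$ exchanged. In particular, $H$ has non-negative entries.

The triples with three distinct entries form a block with row sums at most $2\le k$. In every other triple, exactly one mode $a$ occurs an odd number of times, and $H$ preserves this mode. In the block of $a$, consider vectors
\begin{equation}\label{eq:ansatz}
y=u_a\ket{a,a,a}+\sum_{i\ne a}u_i\big(\ket{i,i,a}+\ket{i,a,i}\big)+\sum_{i\ne a}w_i\ket{a,i,i}.
\end{equation}
Then $Hy$ has the same form, with coefficients
\begin{equation}\label{eq:rows}
u_a'=2\sum_{j\sim a}u_j,\qquad
u_i'=\sum_{j\sim i,\ j\ne a}u_j+\mathbf 1[i\sim a]\,(u_a+w_i),\qquad
w_i'=2\cdot\mathbf 1[i\sim a]\,u_i .
\end{equation}
Within this block, the last two entries of a triple determine the first. Every vector in the block therefore has a diagonal marginal on $R$.

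(a) The left side of Eq.~\eqref{eq:secular} equals $\sum_{t\ge0}\lambda^{-t}\,\Tr P^t/n$. It decreases strictly from $\infty$ to $1$ on $\lambda>1$, so the solution exists and is unique. Put $v=(\lambda-P)^{-1}\ket a$. This vector is strictly positive, and by distance-regularity $v_i$ is a function of the distance between $i$ and $a$ alone, the same function for every $a$. Hence Eq.~\eqref{eq:secular} says that $\lambda v_a=2(k+1)/(k+2)$. The equation $\lambda v_a-(Pv)_a=1$ then shows that $v$ takes the value $\bar v=k/(k+2)$ at the neighbours of $a$.

In Eq.~\eqref{eq:ansatz}, take $u_i=v_i$ for $i\neq a$, $u_a=2\bar v/\lambda$, and $w_i=\mathbf 1[i\sim a]\,2\bar v/(k\lambda)$. For $i\sim a$ we have $u_a+w_i=v_a$, so Eq.~\eqref{eq:rows} gives $Hy=k\lambda y$. The vector $y$ is strictly positive on the block, except on triples whose rows of $H$ vanish. By the Perron--Frobenius bound, $\ltr=\lambda$.

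Now mix the normalised eigenvectors uniformly over $a$. In the eigenvector for $a$, the probability of $R=i$ depends only on the distance between $i$ and $a$, so these probabilities form a doubly stochastic matrix. The mixture thus has marginal $I/n$ on $R$. It is the Choi state of a cloning channel, and it is symmetric in the two copies.

(b) Put $\zeta=(k+3)^{-1/2}$ and $\Lambda=2(k+1)\zeta$, so that $\Lambda=\zeta^{-1}+(k-1)\zeta$. Consider first the infinite $k$-regular tree $\mathbb T$ with a root in the role of $a$, and let $r(i)$ be the distance from the root. By Eq.~\eqref{eq:rows}, the coefficients
\begin{equation}\label{eq:tree}
u_a=\frac k{k+1},\qquad u_i=\zeta^{r(i)},\qquad w_i=\frac{\mathbf 1[i\sim a]}{k+1}
\end{equation}
define an eigenvector with eigenvalue $\Lambda$. It is square-summable because $(k-1)\zeta^2<1$. Let $\Psi$ be its normalisation.

To obtain a cloning channel, colour the edges of $\mathbb T$ by $\mathcal R$, with one edge of each colour at each vertex. Let $\gamma_a:\mathbb T\to G$ be the colour-preserving map that sends the root to $a$. For each triple $t$ in $[n]^3$, put
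\begin{equation}
\psi^a(t)=\Big(\sum_{\tilde t:\ \gamma_a(\tilde t)=t}\Psi(\tilde t)^2\Big)^{1/2}.
\end{equation}
This is a unit vector in the block of $a$, symmetric in $B_1$ and $B_2$. Each move $\iota$ of the form \eqref{eq:move} is injective, and it commutes with $\gamma_a$ wherever it is defined on $\mathbb T$. Cauchy--Schwarz on each fibre gives
$\sum_{\tilde t}\Psi(\tilde t)\Psi(\iota\tilde t)\le\sum_t\psi^a(t)\psi^a(\iota t)$,
where each sum runs over the domain of $\iota$. Summing over the $2k$ moves yields $\bra{\psi^a}H\ket{\psi^a}\ge\Lambda$.

For a fixed vertex $\tilde\imath$ of $\mathbb T$, the map $a\mapsto\gamma_a(\tilde\imath)$ is a composition of matchings, and hence a permutation of $[n]$. The uniform mixture of the $\psi^a$ therefore has marginal $I/n$ on $R$. It defines a cloning channel with mean scores at least $\Lambda/(2k)$. Sending the state to a random verifier gives mean scores $1/2$, so $\lambda_k/2$ is always achievable.

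For the upper bound, use the coefficients \eqref{eq:tree} on $G$, with $r(i)$ the distance from $a$ and with $u_i=\zeta^{\min\{r(i),r_0\}}$. Call this vector $y_0$. By the girth assumption, a vertex with $1\le r(i)<r_0$ has one neighbour closer to $a$ and $k-1$ farther away. So $Hy_0=\Lambda y_0$, except in the rows $u_i'$ with $r(i)\ge r_0$, where $Hy_0\le k\zeta^{r_0-1}$.

Let $y_1$ be the all-ones vector of the block. Then $Hy_1\le k$, except in the rows $u_a'$ and $u_i'$ with $i\sim a$. In those rows $Hy_1\le2k$ and $y_0\ge\zeta$. For $y=y_0+\zeta^{r_0/2}y_1$, both kinds of exceptional row contribute an excess of at most $k\zeta^{r_0/2-1}y$, and so
\begin{equation}
Hy\le\big(\max\{k,\Lambda\}+k\zeta^{r_0/2-1}\big)\,y .
\end{equation}
The Perron--Frobenius bound now gives Eq.~\eqref{eq:girth}. \qed

For the complete graph, $P$ has the eigenvalue $1$ once and $-1/k$ with multiplicity $k=n-1$. Eq.~\eqref{eq:secular} is then solved by $\ltr=n/(n-1)$, and the tolerance is exactly $\frac14-\frac1{4(n-1)}$. In this case a copy with fidelity $\overline F$ has mean score $(n\overline F-1)/(n-1)$, since $\sum_{f=\{i,j\}}x_ix_j\sigma_f=n\ketbra{\phi_x}{\phi_x}-I$. The optimal average cloning fidelity is therefore
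\begin{equation}
\overline F=\frac12+\frac1n ,
\end{equation}
which proves the conjecture of Ref.~\cite{AA17}.

Part (b) determines the supremum of the tolerance over all sets of $k$ disjoint matchings, in all dimensions. It equals
\begin{equation}
\frac12-\frac3{4\sqrt5}\approx16.46\%\quad(k=2),\qquad
\frac12-\frac2{3\sqrt6}\approx22.78\%\quad(k=3),\qquad
25\%\quad(k\ge4).
\end{equation}

Small graphs already perform well. We give two examples that are $4$-regular, bipartite and distance-regular \cite{BCN89}.
\begin{itemize}
\item The incidence graph of the projective plane of order $3$ has $n=26$. Its adjacency eigenvalues are $\pm4$ (once each) and $\pm\sqrt3$ ($12$ times each). Eq.~\eqref{eq:secular} gives $16\ltr^2=(25+\sqrt{145})/2$, and the tolerance is $23.10\%$.
\item The incidence graph of a generalised quadrangle of order $(3,3)$ has $n=80$. Its eigenvalues are $\pm4$ (once each), $\pm\sqrt6$ ($24$ times each) and $0$ ($30$ times). Here $16\ltr^2=14+\sqrt{10}$, and the tolerance is $24.11\%$.
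\end{itemize}

It remains to see when the bank can be static. For $\theta=0$ and fixed answers, $kS$ is the signed adjacency matrix of at most $k$ edges of $G$, so $\Tr S^2\le2/k$. Thus $\kappa\le\sqrt{2/k}$. If $G$ is bipartite, the spectrum of $S$ is symmetric and $\kappa\le1/\sqrt k$. So $\kappa\le1/2\le\ltr/2$ whenever $k\ge8$, or $k\ge4$ and $G$ is bipartite. No counter is needed in these cases.

\subsubsection{Unforgeability with untrusted devices}

An untrusted device may hold a system of any size, and may choose which edge to report. We control both freedoms with the following inequality.

\begin{lemma}\label{lem}
If $X$ is Hermitian on $R\otimes B_1$ and $Y$ is Hermitian on $R\otimes B_2$, then
$\|XY\|^2\le\|\Tr_RX^2\|\,\|\Tr_RY^2\|$.
\end{lemma}

\textit{Proof.} Expand the operators, and two unit vectors $\varphi$ and $\psi$, in the basis of $R$. The blocks of $X$ commute with those of $Y$, so
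\begin{equation}
\bra\varphi XY\ket\psi=\sum_{i,j,j'}\big\langle Y_{jj'}^\dagger\varphi_i\,\big|\,X_{ij}\psi_{j'}\big\rangle .
\end{equation}
Now apply Cauchy--Schwarz, using $\sum_{i,j}X_{ij}^\dagger X_{ij}=\Tr_RX^2$ and $\sum_{j,j'}Y_{jj'}Y_{jj'}^\dagger=\Tr_RY^2$. \qed

\begin{theorem}\label{thm:untrusted}
Let $\theta=0$.
\begin{enumerate}
\item[(a)] For every $G$, $\lun\le\sqrt{1+6/k}$. The error tolerance is therefore at least $\frac14-\frac3{4k}$.
\item[(b)] For each fixed $k\ge7$, $\lun\to1$ as the girth of $G$ tends to infinity. The error tolerance therefore tends to $25\%$.
\end{enumerate}
\end{theorem}

\textit{Proof.} The operators $A_f$ and $Q_f$ are the first and second moments of a POVM with values in $\{0,\pm1\}$. Kadison's inequality gives $A_f^2\le Q_f$, and hence
\begin{equation}\label{eq:budget}
\sum_fA_f^2\le kI .
\end{equation}

(a) By Eq.~\eqref{eq:budget}, $\Tr_RW^2=2k^{-2}\sum_fA_f^2\le2/k$. Lemma~\ref{lem} gives $\|W_1W_2\|\le2/k$. The operator $W_1^2+W_2^2$ has the same norm as the $2\times2$ block matrix with entries $W_uW_v$, $u,v\in\{1,2\}$, and that norm is at most $1+2/k$. Adding the two cross terms gives $\|W_1+W_2\|^2\le1+6/k$.

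(b) Fix $\xi>0$, and suppose $(W_1+W_2)\psi=\lambda\psi$ with $\psi\neq0$ and $\lambda\ge1+\xi$. We rearrange this equation as in Faddeev's treatment of the three-body problem \cite{Fad61}. With $X_u=W_u(\lambda-W_u)^{-1}$,
\begin{equation}
W_1\psi=X_1W_2\psi,\qquad W_2\psi=X_2W_1\psi .
\end{equation}
Since $\|W_2\|<\lambda$, we have $W_1\psi\ne0$, and so $\|X_1X_2\|\ge1$. By Lemma~\ref{lem}, we reach a contradiction once we show that $\|\Tr_RX^2\|<1$ for every device when the girth is large.

Each block of $W^t$ is a sum over walks of products of contractions, divided by $k^t$. Thus $\|(W^t)_{jj'}\|\le(P^t)_{jj'}$. The series $(\lambda-W)^{-2}=\sum_t(t+1)\lambda^{-t-2}W^t$ has positive coefficients, so its blocks are bounded in norm by the entries of $(\lambda-P)^{-2}$. For a unit vector $\varphi\in B$, put $a_{ij}=\|A_{\{i,j\}}\varphi\|$. By Eq.~\eqref{eq:budget}, $\sum_i\sum_{j\sim i}a_{ij}^2\le2k$. Using $X^2=W(\lambda-W)^{-2}W$, and bounding a symmetric non-negative matrix by its largest row sum, we find
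\begin{equation}\label{eq:rowsum}
\bra\varphi\Tr_RX^2\ket\varphi
\le\frac1{k^2}\sum_i\sum_{j,j'\sim i}a_{ij}\,[(\lambda-P)^{-2}]_{jj'}\,a_{ij'}
\le\frac2k\max_{i\sim j}\sum_{j'\sim i}[(\lambda-P)^{-2}]_{jj'} .
\end{equation}

Let $g$ be the girth. A walk of length $t<g-2$ from $j$ to $j'$ can be closed through $i$, and the resulting closed walk is too short to contain a cycle. For these $t$, $(P^t)_{jj'}$ has the same value as on the tree $\mathbb T$. The remaining terms add at most $\sum_{t\ge g-2}(t+1)(1+\xi)^{-t-2}$ to the row sum, and this tends to zero as $g\to\infty$.

On $\mathbb T$, we bound the row sum by its value at $\lambda=1$. The Green's function $\Gamma=\sum_tP^t$ of $\mathbb T$ equals $\frac{k-1}{k-2}(k-1)^{-r}$ at distance $r$. By symmetry and $\Gamma P=\Gamma-I$,
\begin{equation}
\frac1k\sum_{j'\sim i}(\Gamma^2)_{jj'}=\big\|(\Gamma-I)\ket i\big\|^2
=\frac1{(k-2)^2}+\Big(\frac{k-1}{k-2}\Big)^2\sum_{r\ge1}\frac{k(k-1)^{r-1}}{(k-1)^{2r}}
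=\frac{k^2-2}{(k-2)^3}.
\end{equation}
For $k\ge7$ this is at most $47/125$. Eq.~\eqref{eq:rowsum} is therefore at most $94/125+o(1)$, uniformly in the device and in $\lambda\ge1+\xi$. So $\lun\le1+\xi$ for large girth. Since $\lun\ge1$, the claim follows. \qed

\section{Maximum achievable noise tolerance}\label{sec:max}

The parity error rate does not distinguish noise that randomises the phases of the modes from noise that moves the photon to another mode. The two have different consequences for forgery. Consider the channel
\begin{equation}\label{eq:noise}
\mathcal N(\rho)=\beta\rho+(p-\beta)\sum_i\ketbra ii\rho\ketbra ii+(1-p)\,\omega,\qquad0\le\beta\le p\le1,
\end{equation}
where $\omega$ is any fixed mixture of $I/n$ and the vacuum. The state is left intact with probability $\beta$ and dephased with probability $p-\beta$. Otherwise it is lost or replaced by white noise. In our scheme we may take
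\begin{equation}\label{eq:c}
c=(1-\theta)\beta+\theta p .
\end{equation}
Without traps, security needs $\beta>1/2$, whatever the value of $p$. Traps do better, because a device that knows which mode is occupied destroys the interference seen by the other device. This complementarity goes back to conjugate coding \cite{W83}. High tolerance to parity errors is also known in key distribution \cite{SYK14,Chau15}.

\begin{theorem}\label{thm:region}
Let $\mathcal N$ act independently on each $n$-dimensional system of the coin.
\begin{enumerate}
\item[(a)] If $\beta+p\le1$, then every $(1,\epsilon)$-correct mini-scheme with a static bank can be forged with probability at least $1-2\epsilon$. This holds for all $n$, for entangled coins, and for arbitrary trusted measurements.
\item[(b)] If $\beta+p>1$, then our scheme with $\theta=1/2$ and any $k>2/(\beta+p-1)^2$ disjoint matchings satisfies the hypothesis of Theorem~\ref{thm:security} with untrusted devices.
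\item[(c)] If $\beta^2>4(1-p)$, the same is true with $\theta=2/(2+\beta)$ and any $k\ge2$ disjoint matchings.
\end{enumerate}
\end{theorem}

\textit{Proof.} (a) This is the usual no-cloning argument for noisy channels \cite{Bru98}. The forger copies any classical part of the coin, and treats each quantum system independently as follows. With probability $\beta$ she sends it to the first verifier and sends $\omega$ to the second. With probability $\beta$ she does the reverse. With probability $p-\beta$ she measures the mode and sends the resulting state to both. With the remaining probability $1-p-\beta\ge0$ she sends $\omega$ to both. The marginal channel to each verifier is $\mathcal N$, so each is rejected with probability at most $\epsilon$.

(b) We show that $\lun\le1+\sqrt{2/k}$, which suffices by Eq.~\eqref{eq:c}. Since $S_1+S_2=\frac12(W_1+L_2)+\frac12(W_2+L_1)$, it is enough to bound $W_1+L_2$.

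Fix a unit vector $\sum_i\ket i\ket{\psi_i}$ and a matching $M$ for the second device. Let $\{Q_f\}$, with $f\in M\cup\{\emptyset\}$, be its POVM with the parity discarded, and set $\Pi_\emptyset=0$. Define real vectors by $u_f(i)=\|Q_f^{1/2}\psi_i\|$, so that $\sum_f\|u_f\|^2=1$. The operators of the first device are contractions that commute with $Q_f$. Inserting $\sum_fQ_f=I$ into $\langle W_1\rangle$ therefore gives
\begin{equation}
\Big\langle W_1+\sum_{f\in M}\Pi_f\otimes Q_f\Big\rangle\le\sum_fu_f^{\mathsf T}(P+\Pi_f)u_f .
\end{equation}
Apply the Perron--Frobenius bound to $P+\Pi_f$, with the vector equal to $1+h$ on $f$ and $1$ elsewhere, where $h=\sqrt{k/2}$. Outside $f$, the ratio of entries is at most $1+2h/k$. On $f$, it is $1+(1+h/k)/(1+h)\le1+1/h$. Both bounds equal $1+\sqrt{2/k}$. Averaging over $M$ completes the argument.

(c) Write $S_1+S_2$ as an average over ordered pairs of distinct matchings $M\ne M'$. For each pair, the operator is
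$\sum_{d,d'}J^\dagger(\hat s_d+\hat s_{d'})J\otimes Q^M_d\otimes Q^{M'}_{d'}$.
By Eq.~\eqref{eq:compress}, its coefficient on $R$ for answers $(f,b)$ and $(f',b')$ is
\begin{equation}
\big[(1-\theta)b\,\sigma_f+\theta\,\Pi_{f'}\big]+\big[(1-\theta)b'\sigma_{f'}+\theta\,\Pi_f\big],
\end{equation}
with the corresponding terms omitted for an answer $\emptyset$. The edges $f$ and $f'$ share at most one vertex. Each bracket is therefore bounded by the largest eigenvalue of
$\left(\begin{smallmatrix}0&1-\theta\\1-\theta&\theta\end{smallmatrix}\right)$,
which is at most $\theta+(1-\theta)^2/\theta$. Our choice of $\theta$ has $(1-\theta)/\theta=\beta/2$. Thus $\lun/2\le\theta(1+\beta^2/4)$, whereas $c=\theta(p+\beta^2/2)$, and the latter is larger when $\beta^2>4(1-p)$. \qed

Parts (a) and (b) show that, when $n$ may be chosen freely, $\beta+p>1$ is necessary and sufficient. For white noise without loss, $p=\beta=1-2e$ and the condition is $e<25\%$. Four matchings with trusted devices, or seven with untrusted devices, therefore cover every level of white noise that any scheme can tolerate. For pure dephasing, $p=1$, and part (c) covers every $e<50\%$ already with $n=4$ and $k=2$. This does not contradict the $25\%$ bound of Ref.~\cite{AA17}, which assumes that every test checks one unbiased bit and defines noise by the error rate averaged over all tests.

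\section{Experimental Implementation}

Verification needs only the ability to interfere pairs of modes according to one of $k$ fixed patterns. Traps require no further measurement. We now explain how losses and laser sources fit into the analysis.

\subsection{Detector Losses}

A missing detection is an answer $\emptyset$, and all our bounds allow the adversary to cause such answers. Let $\eta$ be the overall detection probability, and let $e$ be the error rate among detections. Without traps, the condition $c>\lambda/2$ becomes
\begin{equation}\label{eq:loss}
\eta(1-2e)>\lambda/2 .
\end{equation}
Unlike the treatment in Ref.~\cite{AA17}, this includes channel and storage loss under the adversary's control. With $\lambda=\lun$, it also covers detector blinding and the injection of multi-photon states. If the errors are due to dephasing, then $p=\eta$ and $\beta=\eta(1-2e)$, and traps with sufficiently many matchings relax the condition to $\eta(1-e)>1/2$.

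Suppose instead that the devices are trusted and have a calibrated efficiency $\eta_{\rm d}$ that the adversary cannot influence. Then $S$, $\ltr$ and $c$ are all multiplied by $\eta_{\rm d}$. A bank with a counter retains its full tolerance for every $\eta_{\rm d}>0$, by Theorem~\ref{thm:security}(c).

\subsection{Coherent State Implementation}

Let $\theta=0$ and let the devices be untrusted. Following Ref.~\cite{AA17}, the bank can replace $\ket{\phi_x}$ by $n$ coherent pulses of amplitudes $x_i\sqrt{\mu/n}$ with a random common phase. Such a block is a Poisson mixture of photon-number states, and its one-photon part is $\ket{\phi_x}$.

We reveal all photon numbers to the adversary, and also reveal $x$ when a block has two or more photons. A position with zero, one or more photons then has $\lambda_m=0$, $\lun$ or at most $2$, respectively, and $\kappa_m\le\lambda_m/2$. Appendix~\ref{app} uses only the averages of these constants over $m$. By Eq.~\eqref{eq:azuma}, Theorem~\ref{thm:security} therefore holds for any fixed
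\begin{equation}
c_0>\tfrac12p_1\lun+p_{2+}=\tfrac12\mu\lun+O(\mu^2),
\end{equation}
with an additional forging probability $\exp(-\Omega(q))$. Here $p_1$ and $p_{2+}$ are the probabilities of one photon and of more than one. An honest holder who answers only on single clicks has mean score $\mu\eta(1-2e)+O(\mu^2)$, where $\eta$ and $e$ refer to single photons and dark counts are neglected. Whenever Eq.~\eqref{eq:loss} holds with $\lambda=\lun$, a sufficiently weak laser source is thus secure.

\section{Conclusion}

We have shown that hidden matching quantum money approaches the error tolerance of $25\%$, as conjectured in Ref.~\cite{AA17}. This limit does not require many measurement settings: four are necessary and sufficient, and seven suffice when the forger supplies the devices. With traps, the schemes tolerate every combination of loss, white noise and dephasing that any scheme with a static bank can tolerate. These limits are compatible with a static bank and linear re-usability.

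Some questions remain. The least number of matchings needed with untrusted devices lies between four and seven, and we have not determined it. Our proof for untrusted devices sends the challenges sequentially. Finally, we have not optimised the constants in Theorem~\ref{thm:security}, and the factor $\delta^6$ for a static bank would have to be improved for practical use.

\appendix
\section{Coherent and adaptive attacks}\label{app}

\subsection{Overview of Argument}

We prove Theorem~\ref{thm:security}(b) and (c). We first show that two verifications cannot both succeed if only a small fraction of the labels has been exposed. We then show that the adversary can obtain only $O(q/\ell)$ acceptances from a static bank. The bank's verdicts therefore carry little information, and a moment argument shows that this information does not help her.

Guessing the bank's verdicts is an idea used in Ref.~\cite{PYJ12} for single-use tokens. The notion of degree below, and the use of moments, are adapted from work on quantum random oracles and quantum advice \cite{Zha19,Liu23,HJL26}.

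Purify each position as in Eq.~\eqref{eq:J}. Let $Z_m$ be its label register, and let $E_m=JJ^\dagger$ act on $Z_m$. A vector has \emph{degree at most $D$} if it lies in the spectral subspace where $\sum_m(I-E_m)\le D$. The freshly issued coin has degree zero. Operations that do not touch the label registers do not increase the degree. An operator that touches at most $t$ label registers increases it by at most $t$, and so does any sum of such operators. We purify all operations of the adversary and of the devices.

The constants $\lambda$ and $\kappa$ enter below only through their averages over $m$, so they may depend on the position. For coherent states we condition on the photon numbers. We then take $E_m=I$ when the label is revealed, and let $E_m$ project onto $\sum_z\sqrt{\pi(z)}\ket z$ when the block is empty.

\subsection{Coherent Strategies}

Let $\psi$ be a unit vector of degree at most $\delta^2q$, and let each device receive one random challenge. The mean score of a device does not depend on the other's challenge. The mean of the sum of the two scores is therefore $q^{-1}\sum_m\bra\psi C_m\ket\psi$, where
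\begin{equation}
C_m=\frac1k\sum_{M,d}\hat s_d^{(m)}\otimes\big(Q^{m,M}_{1,d}+Q^{m,M}_{2,d}\big)
\end{equation}
and $\{Q^{m,M}_{u,d}\}_d$ is the POVM of device $u$ on challenge $(m,M)$. We have $\|C_m\|\le2$, and $E_mC_mE_m\le\lambda E_m$ by Eqs.~\eqref{eq:compress} and \eqref{eq:S}. (For a trusted device, a marked position acts as the vacuum.) Since $\lambda\ge0$ and $\sum_m\|(I-E_m)\psi\|^2\le\delta^2q$,
\begin{equation}\label{eq:oneround}
\frac1q\sum_m\bra\psi C_m\ket\psi\le\lambda+\frac4q\sum_m\|(I-E_m)\psi\|\le\lambda+4\delta .
\end{equation}

Let $F$ be the POVM element for the event that both final sessions are accepted, averaged over their challenges. It is block diagonal in the labels, and it is a sum of operators that each touch at most $2\ell$ label registers. Put $\epsilon=\exp(-\delta^2\ell)$. We claim that
\begin{equation}\label{eq:F}
\bra\psi F\ket\psi\le\epsilon^2\quad\text{for every unit vector $\psi$ of degree at most }\delta^2q-2\ell .
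\end{equation}
Since the devices are isolated, we may run the two sessions in step, measuring the two challenged labels after each round. Conditioned on any history, the state has degree at most $\delta^2q$, so Eq.~\eqref{eq:oneround} applies in every round. Double acceptance needs a combined score of at least $2\tau\ell\ge(\lambda+8\delta)\ell$. Eq.~\eqref{eq:azuma}, with $w=4$ and $\gamma=4\delta$, proves the claim.

An auxiliary session measures at most $\ell$ labels, whoever chooses its challenges. Conditioned on the outcomes of $V$ such sessions, the state has degree at most $V\ell$. Eq.~\eqref{eq:F} therefore proves part (c).

For part (b), we need a much smaller probability. Let $\psi$ have degree zero, and put $N=\lfloor\delta^2q/(2\ell)\rfloor\ge\delta^2q/(4\ell)$. Let $\Theta$ project onto the vectors of degree at most $\delta^2q-2\ell$. The vectors $F^t\psi$ with $t<N$ lie in the range of $\Theta$. Hence
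\begin{equation}
\bra\psi F^N\ket\psi=\bra\psi(\Theta F\Theta)^N\ket\psi\le\epsilon^{2N}.
\end{equation}
Let $F_>$ project onto the eigenvalues of $F$ above $\epsilon$. Markov's inequality gives
\begin{equation}\label{eq:tail}
\bra\psi F_>\ket\psi\le\epsilon^N\le\exp(-\delta^4q/4).
\end{equation}

\subsection{Adaptive Strategies}

Number the auxiliary sessions in the order in which they are opened, and draw all their challenges in advance. The challenges are independent of the labels. For $\mathcal K\subseteq[V]$, let $\mathcal A_{\mathcal K}$ be the adversary run against a simulated bank that accepts the sessions in $\mathcal K$ and rejects all others, without looking at the labels. This process produces a state of degree zero. For fixed labels, a real run coincides with the corresponding run of $\mathcal A_{\mathcal K}$ for as long as the real verdicts agree with $\mathcal K$.

Put $h=\lceil\delta^{-2}\rceil\le2/\delta^2$ and $K=hkq/\ell$. The assumption on $V$ gives
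\begin{equation}\label{eq:count}
(V+1)^K\le\exp(\delta^4q/8).
\end{equation}

We first show that $K$ acceptances are unlikely. Fix $\mathcal K$ of size $K$, and consider the event that all the sessions in $\mathcal K$ reach the threshold in a run of $\mathcal A_{\mathcal K}$. Unanswered challenges count as $\emptyset$. These sessions contain $hkq$ independent uniform challenges. Let $N_{m,M}$ be the number equal to $(m,M)$. It has mean $h$ and variance at most $h$. The surplus $U=\sum_{m,M}\max\{N_{m,M}-h,0\}$ thus has mean at most $kq\sqrt h/2\le\delta hkq/2$. Changing one challenge changes $U$ by at most one, so the bounded differences inequality \cite{McD89} gives
\begin{equation}
\Pr[U>\delta hkq]\le\exp(-\delta^2hkq/2)\le\exp(-q).
\end{equation}

Discard the surplus answers and pad with $\emptyset$, so that each pair $(m,M)$ has exactly $h$ answers. Let $g_m(z_m)\in[-1,1]$ be the average score of the $hk$ answers at position $m$. If all $K$ sessions reach the threshold and $U\le\delta hkq$, then
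\begin{equation}\label{eq:g}
\sum_mg_m(z_m)\ge(\tau-\delta)q\ge(\kappa+3\delta)q .
\end{equation}
The answers at position $m$ split into $h$ lists, each with one answer per matching. By the definition of $\kappa$, it follows that $J^\dagger g_m(Z_m)J\le\kappa I$.

Condition on all challenges and answers, and measure $Z_1,\dots,Z_q$ in turn. Each register is supported in the range of $E_m$ until it is measured, so the conditional mean of $g_m$ is at most $\kappa$. By Eq.~\eqref{eq:azuma}, the event \eqref{eq:g} has probability at most $\exp(-9\delta^2q/2)$. All sessions in $\mathcal K$ therefore reach the threshold with probability at most $2\exp(-\delta^2q)$. Taking $\mathcal K$ to be the set of the first $K$ accepted sessions, and summing over its possible values, we obtain
\begin{equation}\label{eq:many}
\Pr[\text{at least $K$ acceptances}]\le2(V+1)^K\exp(-\delta^2q).
\end{equation}

Next, consider the real runs whose set of accepted sessions is a given $\mathcal K$ of size less than $K$. For each value of the labels, their unnormalised output state is bounded above by the output state of $\mathcal A_{\mathcal K}$. Since $F_>$ is block diagonal in the labels, Eq.~\eqref{eq:tail} bounds their contribution to $\langle F_>\rangle$ by $\exp(-\delta^4q/4)$. There are at most $(V+1)^K$ such sets.

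Finally, $F\le\epsilon I+F_>$. Combining this with Eqs.~\eqref{eq:count} and \eqref{eq:many},
\begin{equation}
\Pr[\text{forgery}]\le\epsilon+(V+1)^K\big[\exp(-\delta^4q/4)+2\exp(-\delta^2q)\big]\le\epsilon+3\exp(-\delta^4q/8)\le4\epsilon,
\end{equation}
where the last step uses $q\ge8\ell/\delta^2$. This proves part (b). \qed

\end{document}
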